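# The sparsity of the Gaussian-design Lasso is monotone at every sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mousavi, Maleki and Baraniuk proved two facts about the Lasso with an i.i.d. Gaussian design in the proportional limit: the fraction of selected variables decreases with the penalty, and the mean squared error is quasi-convex in the penalty. We settle both questions in finite samples. The first property holds exactly, and for the whole distribution: for every sample size, dimension and signal, the number of selected variables is strictly stochastically decreasing in the penalty. The same holds for basis pursuit denoising and the square-root Lasso. The second property fails: the expected squared error can have arbitrarily many local minima.

## 1. Introduction

Let $A\in\mathbb R^{n\times N}$ have i.i.d. $N(0,1)$ entries and columns $A_j$. Let $g\sim N(0,I_n)$ be independent of $A$, let $\beta\in\mathbb R^N$ be deterministic, and put $y=A\beta+\sigma g$. For $\lambda>0$ define

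$$
\hat x_\lambda=\arg\min_x \tfrac12\|y-Ax\|^2+\lambda\|x\|_1,\qquad r_\lambda=y-A\hat x_\lambda,
$$

$$
S_\lambda=\operatorname{supp}\hat x_\lambda,\qquad K_\lambda=|S_\lambda|,\qquad R(\lambda)=\mathbb E\|\hat x_\lambda-\beta\|^2 .
$$

Using entries of variance $1/n$ only rescales the parameters.

### Known results

Mousavi, Maleki and Baraniuk [1, 2] take $n/N\to\delta\in(0,1)$ and assume that the empirical law of $\beta$ converges to a law with finite second moment. From the fixed-point equations of Bayati and Montanari [3], they show that $\lim K_\lambda/N$ has negative derivative in $\lambda$, and that $\lim\|\hat x_\lambda-\beta\|^2/N$ is quasi-convex.

Miolane and Montanari [4] proved concentration around these predictions, uniformly over compact ranges of $\lambda$ and over sparse balls, with $n/N$ fixed. This gives the two shape properties up to an error term. Celentano, Montanari and Wei [5] extended the fixed-point description to correlated designs.

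For a fixed design, the exact distribution of the Lasso is known [6], but monotonicity is false. Kaufman and Rosset [7] give a design for which even $\mathbb E[K_\lambda\mid A]$ is not monotone. I know of no earlier exact finite-sample result on either property for Gaussian designs.

### New results

Two other standard estimators lie on the Lasso path. Let $\psi(\lambda,\rho)$ be one of $\lambda$, $\rho$, $\lambda/\rho$. For $\alpha>0$ put

$$
\lambda_\alpha=\inf\{\lambda>0:\psi(\lambda,\|r_\lambda\|)>\alpha\}\in[0,\infty],
$$

with $\hat x_0=\lim_{\lambda\downarrow0}\hat x_\lambda$ and $\hat x_\infty=0$. By the Karush–Kuhn–Tucker (KKT) conditions:

- For $\psi=\rho$, the vector $\hat x_{\lambda_\alpha}$ solves basis pursuit denoising, $\min\{\|x\|_1:\|y-Ax\|\le\alpha\}$, whenever this is feasible.
- For $\psi=\lambda/\rho$, it solves the square-root Lasso [8], $\min_x\|y-Ax\|+\alpha\|x\|_1$.

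**Theorem 1.** *Let $n,N\ge1$, $\beta\in\mathbb R^N$ and $\sigma>0$ be arbitrary, and let $1\le k\le\min(n,N)$.*

*(a) The function $\lambda\mapsto\mathbb P(K_\lambda\ge k)$ is strictly decreasing on $(0,\infty)$.*

*(b) For basis pursuit denoising and for the square-root Lasso, $\alpha\mapsto\mathbb P(K_{\lambda_\alpha}\ge k)$ is strictly decreasing on $(0,\infty)$.*

*(c) Let $H_0=\{j:\beta_j=0\}$. For every function $\Xi$ on subsets of $H_0$ that is nondecreasing under inclusion, $\mathbb E\,\Xi(S_\lambda\cap H_0)$ is nonincreasing in $\lambda$.*

*For $\sigma=0$, part (c) holds as stated, and part (a) holds with "nonincreasing".*

In particular $\mathbb EK_\lambda$, which is the design-averaged number of degrees of freedom [9], is strictly decreasing. Every quantile of the model size, and of the number of false discoveries, is nonincreasing. There is no error term, and no condition on the aspect ratio, the sparsity or the signal size.

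Dividing by $N$ and passing to the limit shows that the limiting curve of [1] is nonincreasing. This covers non-Gaussian noise too, because that curve depends on the noise only through its second moment. The finite-sample statement extends to Gaussian scale mixtures by conditioning. I do not prove it for other noise laws.

**Theorem 2.** *Fix $\sigma\ge0$ and an integer $k\ge1$. For all sufficiently large $n$, with $N=2n$, there are a signal $\beta$ with $k+1$ nonzero entries and penalties $0<\lambda_1<\lambda_1'<\dots<\lambda_{2k+2}<\lambda_{2k+2}'$ such that*

$$
(-1)^i\big(R(\lambda_i')-R(\lambda_i)\big)>0\qquad\text{for all } i .
$$

*Thus $R$ has at least $k+1$ local minima and is not quasi-convex.*

The signal in Theorem 2 has one extremely large entry, and the effect comes from a rare event. So there is no conflict with the almost sure limit in [1].

**Remark.** Theorem 1(a) does not extend to correlated Gaussian designs. Following the idea of the example in [7], let $N=3$ and $\beta=(10,10,-1)$. Let the rows have unit variances and correlations $\Sigma_{12}=0$, $\Sigma_{13}=\Sigma_{23}=3/5$. As $n\to\infty$, the KKT conditions give $\hat x_n\to(8.4,\,8.4,\,0)$ with $\langle A_3,r_n\rangle/n\to0.92<1$, and $\hat x_{2n}\to(50,50,3)/7$. Hence $K_n\to2$ while $K_{2n}\to3$.

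**Method.** As in the primal–dual witness method [10], we fix a sign pattern and separate the sign constraints from the constraints on inactive variables. The main observation is that, when the candidate solution is parametrized by its signed error rather than by $\lambda$, these two sets of constraints are independent. A reflection inequality for each then shows that the expected net flow along the path, from any support $T$ to its subsets, is nonnegative.

## 2. The line attached to a sign pattern

We use the following facts from [11, §§2.2 and 3]. For almost every $A$, for all $y$ and $\lambda>0$, the solution is unique, and the columns indexed by

$$E_\lambda=\{j:|\langle A_j,r_\lambda\rangle|=\lambda\}\supseteq S_\lambda$$

are linearly independent. The path is continuous and piecewise affine, with finitely many pieces.

A *pattern* is a pair $(T,s)$ with $1\le d=|T|\le\min(n,N)$ and $s\in\{\pm1\}^T$. Fix one. Let $\bar s=s/\sqrt d$, and let the columns of $Q$ be an orthonormal basis of $s^\perp\subset\mathbb R^T$. Put

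$$
a=A_T\bar s,\qquad W=A_TQ,\qquad w=A_{T^c}\beta_{T^c}+\sigma g,\qquad q^2=\|\beta_{T^c}\|^2+\sigma^2 .
$$

Then $a$, $W$, $A_{T^c}$ and $g$ are independent and standard Gaussian. Let $W^+$ be the pseudoinverse of $W$ and $P=I-WW^+$. If $d=1$, then $W$ is empty and $P=I$. For $m\in\mathbb R$ define

$$
\xi(m)=m\bar s-QW^+(w+ma),\qquad x(m)=\beta_T-\xi(m),
$$

$$
r(m)=y-A_Tx(m)=P(w+ma),\qquad \lambda(m)=\langle a,r(m)\rangle/\sqrt d .
$$

Since $W^\top r(m)=0$, we have $A_T^\top r(m)=\lambda(m)s$. Therefore

$$
x(m)=A_T^+y-\lambda(m)(A_T^\top A_T)^{-1}s. \tag{1}
$$

Put $D=\|Pa\|^2$, $\zeta=\langle Pa,Pw\rangle/\sqrt D$ and $V=\|Pw\|^2-\zeta^2$. Writing $\lambda=\lambda(m)$ and $\rho=\|r(m)\|$, we get

$$
\lambda\sqrt d=\zeta\sqrt D+mD,\qquad \rho^2=V+\frac{d\lambda^2}{D},\qquad \langle w,r(m)\rangle=\rho^2-m\lambda\sqrt d . \tag{2}
$$

In particular $\lambda(m)$ is affine and strictly increasing.

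Let $J=\{m:s_ix_i(m)>0\text{ for all }i\in T\}$, which is an open interval, possibly empty. Call $m$ *dual feasible* if $\lambda(m)>0$ and $\|A_{T^c}^\top r(m)\|_\infty\le\lambda(m)$. By the KKT conditions, the Lasso at $\lambda(m)$ has pattern $(T,s)$ exactly when $m\in J$ and $m$ is dual feasible.

By (2), both $\|r_\lambda\|$ and $\lambda/\|r_\lambda\|$ are nondecreasing on each piece of the path with nonempty support. The same is clear where $\hat x_\lambda=0$. By continuity, both are nondecreasing along the whole path.

**Lemma 3.** *Let $\mathcal D$ be the Gram matrix of the vectors $Pa$, $Pg$ and $PA_j$ for $j\notin T$.*

*(i) The matrix $\mathcal D$ is independent of the process $\xi(\cdot)$, and hence of $J$. It has the law of the Gram matrix of independent standard Gaussian vectors in $\mathbb R^{n-d+1}$.*

*(ii) Fix $m$ with $u=\sqrt{q^2+m^2}>0$. Then $\xi(m)=m\bar s+ut$, where $t$ is distributed as a standard Gaussian vector on $s^\perp$ divided by an independent $\chi_{n-d+2}$ variable. Its density on $s^\perp$ is*

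$$
\gamma_{n,d}\,(1+\|t\|^2)^{-(n+1)/2},\qquad \gamma_{n,d}=\frac{\Gamma(\frac{n+1}2)}{\pi^{(d-1)/2}\,\Gamma(\frac{n-d+2}2)} . \tag{3}
$$

*Proof.* Given $W$, the images of a standard Gaussian vector under $W^+$ and under $P$ are independent. The conditional law of $\mathcal D$ is the stated one and does not depend on $W$. So $\mathcal D$ is independent of $(W,W^+a,W^+w)$, which proves (i).

For (ii), if $d=1$ then $t=0$. Otherwise, $(w+ma)/u$ is standard Gaussian and independent of $W$. For every unit vector $v$, the variable $1/(v^\top(W^\top W)^{-1}v)$ is $\chi^2_{n-d+2}$. Indeed, after a rotation it is the squared distance from one column of $W$ to the span of the others. So all one-dimensional marginals of $t$ agree with those of the stated law, which has the multivariate Student density (3). ∎

The functions $\lambda(\cdot)$ and $\|r(\cdot)\|$, and dual feasibility, are determined by $\mathcal D$. By (i), the variables $D\sim\chi^2_{n-d+1}$, $\zeta\sim N(0,q^2)$ and $V\sim q^2\chi^2_{n-d}$ are independent. When $d=n$ we have $V=0$.

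Call $\lambda>0$ a *knot* if $E_\lambda\ne S_\lambda$. By continuity, the support is locally constant away from knots.

**Lemma 4.** *Let $\sigma>0$. Almost surely, the following holds for every pattern. The knots with $E_\lambda=T$ and $A_T^\top r_\lambda=\lambda s$ are exactly the values $\lambda(m)$ for which $J\neq\emptyset$ and $m$ is a dual feasible finite endpoint of $J$. As $\lambda$ increases through such a knot, the support changes from $T$ to some $T\setminus\{j\}$ if $m$ is the upper endpoint, and from some $T\setminus\{j\}$ to $T$ if $m$ is the lower endpoint.*

*Proof.* Given $A$, the vector $A_T^+y$ has a density. So almost surely none of its coordinates is zero, and by (1) no two coordinates of $x(m)$ vanish at the same $m$.

At a knot of the stated kind, the solution is $x(m)$, and exactly one coordinate $x_j(m)$ vanishes. This coordinate is a nonconstant affine function of $m$, so $m$ is an endpoint of the nonempty interval $J$.

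The dual inequalities off $T$ are strict at the knot. Hence, on the side where $J$ lies, $x(\cdot)$ remains the solution nearby. On the other side, continuity gives $T\setminus\{j\}\subseteq S_\lambda\subseteq T$ with signs $s$. The case $S_\lambda=T$ is impossible outside $J$.

Conversely, at a dual feasible endpoint of $J$, the vector $x(m)$ satisfies the KKT conditions and $S_\lambda\subsetneq T\subseteq E_\lambda$. So $\lambda(m)$ is a knot. We have just shown that $|E_\lambda\setminus S_\lambda|=1$ at every knot, so $E_\lambda=T$. ∎

## 3. The flux inequality

Throughout this section $\sigma>0$ and $T$ is fixed. Give a knot the sign $\operatorname{sgn}(\lambda)=+1$ if the support shrinks there as $\lambda$ increases, and $-1$ if it grows.

**Proposition 5.** *For every bounded Borel function $f:(0,\infty)^2\to[0,\infty)$,*

$$
\Phi_T(f):=\mathbb E\sum_{\text{knots }\lambda:\ E_\lambda=T}\operatorname{sgn}(\lambda)\,f(\lambda,\|r_\lambda\|)\ \ge\ 0 .
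$$

*If $\int_0^\infty\mathbb E f\big(\lambda,\sqrt{V+d\lambda^2/D}\big)\,d\lambda>0$, the inequality is strict. If this integral is zero, then almost surely every term of the sum is zero.*

### 3.1 The sign constraints

Write $J_s$ for the interval of the pattern $(T,s)$, and put

$$
\Psi(m)=\sum_{s\in\{\pm1\}^T}\mathbb P(m\in J_s).
$$

**Lemma 6.** *If $m_2\ge|m_1|$, then $\Psi(m_1)\ge\Psi(m_2)$. Moreover, $\Psi(m)>0$ for $m<0$, and $\Psi(m)=0$ for $m\ge\|\beta_T\|_1/\sqrt d$.*

*Proof.* Label $T$ as $\{1,\dots,d\}$. Let $Z_1,\dots,Z_d$ be independent standard normals with average $\bar Z$. For $\tau\in\mathbb R$ and $c\in[0,\infty)^d$ define

$$
F(\tau,c)=\mathbb E\prod_{i=1}^d\Big(\mathbf 1\{\tau+Z_i-\bar Z<c_i\}+\mathbf 1\{\tau+Z_i-\bar Z<-c_i\}\Big).
$$

By Lemma 3(ii), the vector $(s_i\xi_i(m))_i$ has the law of $\big(m/\sqrt d+u(Z_i-\bar Z)/\chi\big)_i$, where $\chi\sim\chi_{n-d+2}$ is independent of $Z$. This law does not depend on $s$. The event $m\in J_s$ says that $s_i\xi_i(m)<s_i\beta_i$ for all $i$. Summing over $s$ gives

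$$
\Psi(m)=\mathbb E\,F\left(\frac{\chi\, m}{\sqrt d\sqrt{q^2+m^2}},\ \Big(\frac{\chi\,|\beta_i|}{\sqrt{q^2+m^2}}\Big)_{i\in T}\right). \tag{4}
$$

Clearly $F$ is nonincreasing in $\tau$. We claim that

$$
\text{for }\tau\ge0,\quad F(\tau,c)\text{ is nondecreasing in each }c_i. \tag{5}
$$

For $d=1$ this is immediate, so let $d\ge2$. Let $\varphi$ be the standard normal density, and for $c\ge0$ put

$$
p_c(z)=\varphi(z)\big(\mathbf 1\{z<c\}+\mathbf 1\{z<-c\}\big).
$$

Conditioning on $\sum_iZ_i$ shows that $F(\tau,c)$ equals $(p_{c_1}*\dots*p_{c_d})(\tau d)$ divided by the $N(0,d)$ density at $\tau d$.

Let $\mathcal C$ be the cone of bounded nonnegative measurable functions $G$ such that

$$
G(v-z)\ge G(v+z)\qquad\text{for all }v,z\ge0 .
$$

It has three properties.

1. Each $p_c$ lies in $\mathcal C$. If $p_c(v+z)>0$, then $v+z<c$, and so $p_c(v-z)\ge\varphi(v-z)\ge\varphi(v+z)=p_c(v+z)$.

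2. If $G\in\mathcal C$ and $b\ge0$, then $G(\cdot+b)\in\mathcal C$.

3. If $G\in\mathcal C$ and $H\ge0$ is integrable, even and nonincreasing on $[0,\infty)$, then $G*H\in\mathcal C$. This follows from
$$
(G*H)(v-z)-(G*H)(v+z)=\int_0^\infty[G(v-b)-G(v+b)]\,[H(b-z)-H(b+z)]\,db,
$$
in which both brackets are nonnegative.

Now

$$
G*p_c=G*(\varphi\mathbf 1_{[-c,c]})+\int_c^\infty2\varphi(b)\,G(\cdot+b)\,db .
$$

So convolution with $p_c$ preserves $\mathcal C$, and $G=p_{c_2}*\dots*p_{c_d}$ lies in $\mathcal C$. For $c_1'>c_1$ and $v\ge0$,

$$
\big((p_{c_1'}-p_{c_1})*G\big)(v)=\int_{c_1}^{c_1'}\varphi(z)\,[G(v-z)-G(v+z)]\,dz\ge0 .
$$

This proves (5).

As $m$ increases in $[0,\infty)$, the first argument in (4) is nonnegative and increases, while the other arguments do not increase. So $\Psi$ is nonincreasing on $[0,\infty)$. Replacing $m\ge0$ by $-m$ only negates the first argument, so $\Psi(-m)\ge\Psi(m)$. These two facts prove the first assertion.

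For $\tau<0$ we have $F(\tau,c)\ge\mathbb P(\max_i(Z_i-\bar Z)<-\tau)>0$, which proves the second. The third follows from $\sum_is_ix_i(m)=\langle s,\beta_T\rangle-m\sqrt d$. ∎

### 3.2 Proof of Proposition 5

Define

$$
\omega(m)=\mathbb E\big[f(\lambda(m),\|r(m)\|)\,\mathbf 1\{m\text{ is dual feasible}\}\big].
$$

This function is bounded, and by Lemma 3(i) it does not depend on $s$. When $J_s\neq\emptyset$, write $J_s=(L_s,U_s)$. Define a finite signed measure on $\mathbb R$ by

$$
\nu(\cdot)=\sum_s\big[\mathbb P(J_s\ne\emptyset,\ U_s\in\cdot\,)-\mathbb P(J_s\ne\emptyset,\ L_s\in\cdot\,)\big].
$$

Lemma 4 and the independence of $J_s$ from $\mathcal D$ give

$$
\Phi_T(f)=\int\omega\,d\nu. \tag{6}
$$

If $m_1<m_2$ avoid the countably many atoms of the laws of the endpoints, then

$$
\nu\big((m_1,m_2)\big)=\Psi(m_1)-\Psi(m_2). \tag{7}
$$

We next compute $\omega$. By Lemma 3(i), we may treat $Pa$, $Pg$ and the $PA_j$ as independent standard Gaussian vectors in $\mathbb R^{n-d+1}$. Gaussian regression gives

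$$PA_{T^c}=q^{-2}(Pw)\beta_{T^c}^\top+A'.$$

Here $A'$ is independent of $(Pa,Pw)$ and has i.i.d. $N(0,\Sigma)$ rows, with $\Sigma=I-q^{-2}\beta_{T^c}\beta_{T^c}^\top$. This matrix is positive definite because $\sigma>0$.

Hence, given $(Pa,Pw)$ with $\lambda=\lambda(m)>0$, the probability of dual feasibility is $\pi_{\lambda,\rho}(\langle w,r(m)\rangle)$, where

$$
\pi_{\lambda,\rho}(v)=\mathbb P\big(\|vq^{-2}\beta_{T^c}+\rho Z'\|_\infty\le\lambda\big),\qquad Z'\sim N(0,\Sigma).
$$

If $T^c=\emptyset$, set $\pi_{\lambda,\rho}=1$. The function $\pi_{\lambda,\rho}$ is positive, continuous and even. It is log-concave by Prékopa's theorem that marginals of log-concave functions are log-concave [12]. It is therefore nonincreasing in $|v|$.

Let $\varphi_q$ be the $N(0,q^2)$ density. Changing variables from $\zeta$ to $\lambda$ by (2) gives

$$
\omega(m)=\mathbb E_{D,V}\int_0^\infty f(\lambda,\rho)\,h_{D,V,\lambda}(m)\,d\lambda, \tag{8}
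$$

where $\rho=\sqrt{V+d\lambda^2/D}$ and

$$
h_{D,V,\lambda}(m)=\sqrt{\frac dD}\;\varphi_q\!\left(\frac{\lambda\sqrt d-mD}{\sqrt D}\right)\pi_{\lambda,\rho}\big(\rho^2-m\lambda\sqrt d\big).
$$

Fix $(D,V,\lambda)$ and write $h$ for this function. Note that $\rho$ does not depend on $m$. Each of the last two factors of $h$ is log-concave in $m$ and symmetric about a positive value of $m$. So $h$ is log-concave, and $h(m)\ge h(-m)$ for $m\ge0$. It is also positive and continuous, and it tends to $0$ at $\pm\infty$.

For $0<\theta<\max h$, the set $\{h>\theta\}$ is thus a bounded interval $(m_1(\theta),m_2(\theta))$. It contains the reflection of each of its negative points, so $m_2(\theta)\ge|m_1(\theta)|$. Since $h(m_i(\theta))=\theta$, formula (7) applies for all but countably many $\theta$. By Lemma 6,

$$
\int h\,d\nu=\int_0^{\max h}\big[\Psi(m_1(\theta))-\Psi(m_2(\theta))\big]\,d\theta>0 .
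$$

The inequality is strict because $m_1(\theta)\to-\infty$ and $m_2(\theta)\to+\infty$ as $\theta\downarrow0$.

Insert (8) into (6). Fubini's theorem applies because $\omega$ is bounded and $|\nu|$ is finite. This gives the inequality and its strict form.

If the integral in the proposition is zero, then $\omega\equiv0$ by (8). By independence, the sum taken without signs then has expectation zero. ∎

## 4. Proof of Theorem 1

**Parts (a) and (b).** Let $\psi$ be any of the three tuning functions. Part (a) is the case $\psi=\lambda$.

The map $\lambda\mapsto\psi\big(\lambda,\sqrt{V+d\lambda^2/D}\big)$ is strictly increasing, with one exception. If $\psi=\lambda/\rho$ and $d=n$, it is the constant $\sqrt{D/d}$, which has a continuous law. So for fixed $\alpha$, the last assertion of Proposition 5 applies to $f=\mathbf 1\{\psi=\alpha\}$. Almost surely, no knot has $\psi(\lambda,\|r_\lambda\|)=\alpha$.

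Also, $\hat x_0$ has the same support as $\hat x_\lambda$ for small $\lambda$. This follows from (1), since the coordinates of $A_T^+y$ are nonzero.

Fix $0<\alpha<\alpha'$ and let $f=\mathbf 1\{\alpha<\psi<\alpha'\}$. Since $\psi$ is continuous and nondecreasing along the path, $f$ selects exactly the knots between $\lambda_\alpha$ and $\lambda_{\alpha'}$. By Lemma 4, the indicator $\mathbf 1\{K_\lambda\ge k\}$ changes exactly at knots with $|E_\lambda|=k$. Therefore

$$
\mathbb P(K_{\lambda_\alpha}\ge k)-\mathbb P(K_{\lambda_{\alpha'}}\ge k)=\sum_{|T|=k}\Phi_T(f).
$$

The variable $D$ has a positive density on $(0,\infty)$. The independent variable $V$ either is zero or also has such a density. So the integral in Proposition 5 is positive for each choice of $\psi$, and every term on the right is positive.

**Part (c).** We use a standard leave-one-column-out argument; see [13, Appendix J.3] for its use in counting knots.

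Fix $\lambda'<\lambda''$. By Lemma 4, the difference $\Xi(S_{\lambda'}\cap H_0)-\Xi(S_{\lambda''}\cap H_0)$ is a sum of jumps, each caused by one variable $j\in H_0$.

Fix $j\in H_0$. Let $v(\lambda)$ be the residual of the Lasso without column $j$, divided by $\lambda$. Since $\beta_j=0$, this reduced path is independent of $A_j$. By the KKT conditions and uniqueness, $j\in S_\lambda$ if and only if $|\langle A_j,v(\lambda)\rangle|>1$. When $j\notin S_\lambda$, the full and reduced solutions coincide.

Split $[\lambda',\lambda'']$ at the knots of the reduced path into intervals $[b_{i-1},b_i]$, and let $S^i$ be the reduced support inside the $i$th interval. Almost surely $|\langle A_j,v(b_i)\rangle|\ne1$ for all $i$. So each change of $j$ occurs inside one of these intervals, and is a transition between $S^i$ and $S^i\cup\{j\}$. The total contribution of $j$ is

$$
\sum_i\Delta_i\Big(\mathbf 1\{|\langle A_j,v(b_{i-1})\rangle|>1\}-\mathbf 1\{|\langle A_j,v(b_i)\rangle|>1\}\Big),
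$$

where $\Delta_i=\Xi((S^i\cap H_0)\cup\{j\})-\Xi(S^i\cap H_0)\ge0$. Given the reduced path, $\langle A_j,v(b_i)\rangle\sim N(0,\|v(b_i)\|^2)$. By Section 2, $\|v\|$ is nonincreasing. So the contribution has nonnegative conditional expectation.

**The case $\sigma=0$.** Fix $\lambda>0$. Each coordinate of $A_T^+A\beta-\lambda(A_T^\top A_T)^{-1}s$ is a rational function of $A$. It is not identically zero: take $A_{T^c}=0$ and $A_T^\top A_T=cI$, and vary $c$. So almost surely $E_\lambda=S_\lambda$.

By uniqueness and compactness, the solution is continuous in $y$. Hence its support is unchanged for all sufficiently small $\sigma>0$. Now let $\sigma\downarrow0$ in (a) and (c). ∎

## 5. Proof of Theorem 2

First take $\sigma=0$, $N=2n$, and

$$
\beta=(B,\,1,\,\tfrac12,\dots,\tfrac1k,\,0,\dots,0),\qquad n^2\le B\le\exp(n^2).
$$

On typical designs, the derivative of the error is a sawtooth function of $\lambda$. The rare designs on which the Lasso misses the entry $B$ add a nearly constant negative term. We choose $B$ so that the sum changes sign on every tooth.

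Put $\lambda=n\ell$, where $\ell$ ranges over a fixed compact set $\mathcal L\subset(0,\infty)\setminus\{1,\frac12,\dots,\frac1k\}$. Constants $C$ depend only on $k$ and $\mathcal L$, and all estimates are uniform in $B$ and $\ell$ for large $n$.

We write $\varepsilon_n$ for any bound of the form $C^nn^{-n/2}$. Such bounds survive multiplication by powers of $n$ and summation over the at most $3^{2n}$ patterns.

### Preliminary estimates

Let $e=\beta-\hat x_\lambda$. Comparing the objective at $\hat x_\lambda$ and at $\beta$ gives $\frac12\|r_\lambda\|^2+\lambda\|\hat x_\lambda\|_1\le\lambda\|\beta\|_1$. Hence

$$
\|e\|_1\le4B,\qquad \|e\|_1\le2|e_1|+2k,\qquad\|r_\lambda\|^2\le CnB. \tag{9}
$$

For each pattern, let $m$ now be the solution of $\lambda(m)=\lambda$. Let $I$ be the indicator that $m$ is dual feasible, and put $\kappa=\|r(m)\|/\lambda$. These are functions of $\mathcal D$. So, conditionally on $\mathcal D$, Lemma 3(ii) applies to $\xi=\xi(m)=m\bar s+ut$.

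Call the pattern *active* if it is the pattern of $\hat x_\lambda$. For an active pattern,

$$
\|e\|^2=u^2(1+\|t\|^2),\qquad u\|t\|_1\le2\|\xi\|_1\le 2\|e\|_1 . \tag{10}
$$

The second relation uses $\|m\bar s\|_1=|\langle s,\xi\rangle|\le\|\xi\|_1$.

By (2), $\kappa^2=V/\lambda^2+d/D$. At least $n/2$ indices $j\notin T$ have $\beta_j=0$. These columns are independent of each other and of $(W,a,w)$. Given $(W,a,w)$, each satisfies its dual constraint with probability at most $1/\kappa$. Therefore

$$
\mathbb E[I\mid D,\zeta,V]\le\min(1,\kappa^{-n/2}). \tag{11}
$$

When $I=1$ we have $|\langle w,r(m)\rangle|\le\lambda\|\beta_{T^c}\|_1$, so (2) gives

$$
|m\sqrt d-\lambda\kappa^2|\le\|\beta_{T^c}\|_1 . \tag{12}
$$

Finally, for $z>0$,

$$
\gamma_{n,d}\operatorname{vol}\{t\in s^\perp:\|t\|_1\le z\}\le n^{(d-1)/2}\,\frac{\sqrt d\,(2z)^{d-1}}{(d-1)!}\le C^nn^{-d/2}z^{d-1}. \tag{13}
$$

The volume bound comes from dropping one coordinate. The last step uses $n^{d-1}/(d-1)!\le\exp(n)$.

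### Step 1: the derivative of the risk

On a piece of the path with pattern $(T,s)$,

$$
\partial_\lambda\|e\|^2=\frac{2\sqrt d}{D}\langle\xi,\xi'\rangle,\qquad \xi'=\bar s-QW^+a .
$$

For deterministic $m$, Gaussian regression gives $\mathbb E[a\mid W,\,w+ma]=m(w+ma)/u^2$. By Lemma 3(i), it follows that $\mathbb E[\xi'\mid\mathcal D,\xi]=\bar s+mt/u$. Thus $R$ is locally absolutely continuous, and for almost every $\lambda$,

$$
R'(\lambda)=\mathbb EY,\qquad Y=\frac{2\sqrt d}{D}\,m\,(1+\|t\|^2). \tag{14}
$$

Here $Y$ is evaluated at the active pattern, and $Y=0$ if $\hat x_\lambda=0$.

To justify Fubini's theorem in this step, note that $\|\xi\|\le4B$ for an active pattern. Also $\mathbb E\|\xi'\|<\infty$ because $n-d+2\ge2$, and $\mathbb E[I/D]\le1$ by (11). Finally, $\xi'$ is independent of $\mathcal D$.

### Step 2: patterns containing the index 1

Let $d(\ell)=1+\#\{i\le k:1/i>\ell\}$. We show that

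$$
n\,\mathbb E[Y;\,1\in S_\lambda]=2\ell\,d(\ell)+o(1). \tag{15}
$$

Let $\mathcal G$ be the event that all entries of $A^\top A/n$ are within $n^{-1/3}$ of those of the identity matrix. Bernstein's inequality gives $\mathbb P(\mathcal G^c)\le Cn^2\exp(-n^{1/3}/C)$.

On $\mathcal G$, take $T=\{j:\beta_j>\ell\}$ and $s=(1,\dots,1)$. The vector $w$ does not involve $B$. We have

$$
\xi=(A_T^\top A_T)^{-1}(\lambda s-A_T^\top w)=\ell s+o(1),
$$

and $\langle A_j,r(m)\rangle/n=\beta_j+o(1)$ uniformly over $j\notin T$. So this pattern is active. Also $D=n(1+o(1))$, $m=\ell\sqrt d+o(1)$ and $t=o(1)$. Hence $nY=2\ell\, d(\ell)+o(1)$ on $\mathcal G$.

It remains to bound the contribution of $\mathcal G^c$. For every active pattern containing $1$,

$$
|Y|\le C(1+\kappa^2)\|e\|^2 . \tag{16}
$$

Indeed, if $q>0$ then $q\ge1/k$, so $|m|/u^2\le k$; also $\sqrt d/D\le\kappa^2$. If $q=0$, then $m=\lambda\sqrt d/D$ and $Y=2\|e\|^2/\lambda$.

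Fix a pattern containing $1$, and condition on $\mathcal D$ with $I=1$. By (12), $u\le Cn(1+\kappa^2)$. Put $z_0=n^2(1+\kappa^2)$, so that $z_0\ge\sqrt n\,u$.

Let $z\ge z_0$. If the pattern is active and $z\le\|e\|<2z$, then (9) and (10) give $\|t\|_1\le10z/u$ and $1+\|t\|^2\ge(z/u)^2$. By (3) and (13), the conditional probability of this event is at most

$$
C^nn^{-d/2}(u/z)^{n-d+2}\le\varepsilon_n(u/z)^2 .
$$

Sum over the $O(n^2)$ values $z=2^iz_0\le4B$. Using (16) and (11), we obtain

$$
\mathbb E\big[|Y|;\ \text{active},\ \|e\|\ge z_0\big]\le\varepsilon_n\,\mathbb E[(1+\kappa^2)^3I]\le\varepsilon_n .
$$

If $\|e\|<z_0$, then $|Y|\le Cn^4(1+\kappa^2)^3$. By (11), the part with $\kappa>n$ contributes at most $\varepsilon_n$. On what remains, $|Y|\le Cn^{10}$. So $\mathcal G^c$ contributes at most $\varepsilon_n+Cn^{10}\,\mathbb P(\mathcal G^c)=o(1/n)$ in total. This proves (15).

### Step 3: patterns with $1\notin T$ and $d<n$

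Here $u\ge q\ge B$. If the pattern is active, then (9) and (10) give

$$\|t\|_1\le8,\qquad |Y|\le C\kappa^2B,\qquad V\le CnB.$$

By (13), the first event has conditional probability at most $C^nn^{-d/2}$ given $\mathcal D$. By (11),

$$\mathbb E[\kappa^2I\mid D,\zeta,V]\le\min(1,\kappa^{-2})\le\min(1,\lambda^2/V).$$

Write $V=q^2(Z_1^2+\dots+Z_{n-d}^2)$ with independent standard normals $Z_i$. We have

$$
\mathbb E\min\Big(1,\frac{\lambda^2}{q^2Z_1^2}\Big)\le\frac{Cn}B,\qquad \mathbb P(q^2Z_i^2\le CnB)\le\frac{C}{\sqrt n}.
$$

Apply the first bound to $Z_1$ and the second to the other $Z_i$. The contribution of the pattern to $\mathbb E|Y|$ is at most

$$
B\cdot C^nn^{-d/2}\cdot\frac nB\cdot n^{-(n-d-1)/2}\le\varepsilon_n .
$$

### Step 4: patterns with $1\notin T$ and $d=n$

Now $P$ has rank one and $r(m)=\lambda\sqrt n\,Pa/D$. So $I$ and $\kappa^2=n/D$ depend on neither $\lambda$ nor $B$. The contribution of the pattern to $\mathbb EY$ is

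$$
2\,\mathbb E\Big[\frac{\sqrt n}{D}\,I\,\Lambda(m)\Big], \tag{17}
$$

where, for deterministic $m$, $\Lambda(m)=m\,\mathbb E[(1+\|t\|^2)\mathbf 1\{m\in J\}]$.

Put $b=\langle s,\beta_T\rangle-m\sqrt n$ and $\beta^s=(s_i\beta_i)_{i\in T}$. Let $\Delta=\{z\in(0,\infty)^T:\sum_i z_i=1\}$, which has volume $\sqrt n/(n-1)!$. The condition $m\in J$ says that $b>0$ and $(s_ix_i(m))_i=bz$ for some $z\in\Delta$. Changing variables from $t$ to $z$ in (3) gives

$$
\Lambda(m)=\gamma_{n,n}\,m\int_\Delta\left(\frac{b_+}{\sqrt{q^2+\|\beta^s-bz\|^2}}\right)^{n-1}dz . \tag{18}
$$

If $I=1$, then (12) gives $b\le\|\beta\|_1\le2B$, for every $\lambda>0$. For $0\le b\le2B$ we have $|m|\le3B$, the ratio in (18) is at most $2$, and its derivative in $b$ is at most $3/B$ in absolute value. Also $\gamma_{n,n}\operatorname{vol}\Delta\le\varepsilon_n$. So on the half-line $\{b\le2B\}$,

$$
|\Lambda|\le\varepsilon_nB,\qquad\Lambda\text{ is }\varepsilon_n\text{-Lipschitz},\qquad\Lambda\le\varepsilon_n . \tag{19}
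$$

The last bound holds because $m>0$ and $b>0$ together force $m\le k$.

Since $\partial m/\partial\lambda=\sqrt n/D$ and $\mathbb E[\kappa^4I]\le1$, the quantity (17) differs by at most $\varepsilon_n$ from its value at $\lambda=n$. Let $\Theta(B)$ be $n$ times the sum of these values at $\lambda=n$, over all patterns of this step. Steps 1–4 give

$$
nR'(n\ell)=2\ell\,d(\ell)+\Theta(B)+o(1)\qquad\text{for almost every }\ell\in\mathcal L . \tag{20}
$$

### Step 5: choosing $B$

By (18) and dominated convergence, $\Theta$ is continuous in $B$. By (19), $|\Theta(n^2)|\le\varepsilon_n$. We show that $\Theta(\exp(n^2))\to-\infty$.

Take $B=\exp(n^2)$ and $\lambda=n$. By (19), the positive parts of the integrands in (17) contribute at most $\varepsilon_n$ in total.

Now take one set $T$ of $n$ indices on which $\beta$ vanishes, with $s=(1,\dots,1)$. Identify the range of $P$ with $\mathbb R$, so that $Pa$ and the $PA_j$, $j\notin T$, are independent standard normal scalars. The event

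$$
1\le Pa\le2,\qquad \frac1{2\sqrt n}\le PA_j\le\frac1{\sqrt n}\quad\text{for all }j\notin T
$$

has probability at least $(C\sqrt n)^{-n}$. On this event $I=1$, and

$$
m=\frac{n^{3/2}}{(Pa)^2}-\frac{Pw}{Pa}\le-\frac B{5\sqrt n}.
$$

So $B/5\le b\le2B$, and the ratio in (18) is at least $1/15$. For large $n$ we have $\gamma_{n,n}\operatorname{vol}\Delta\ge n^{-n}$. Hence

$$
\Theta(\exp(n^2))\le\varepsilon_n-\exp(n^2)\,(Cn)^{-2n}\to-\infty .
$$

By the intermediate value theorem, for large $n$ we can choose $B$ with $\Theta(B)=-(2+1/k)$.

The function $2\ell\,d(\ell)$ is linear and increasing on each of the following $k+1$ intervals:

- on $(0,1/k)$, it runs from $0$ to $2+2/k$;
- on $(1/(i+1),1/i)$ for $1\le i<k$, it runs from $2$ to $2+2/i$;
- on $(1,\infty)$, it runs from $2$ to $\infty$.

So $2\ell\,d(\ell)-(2+1/k)$ is first negative and then positive on each of them. Take $\mathcal L$ to be a union of $2k+2$ disjoint nondegenerate compact intervals on which this function is alternately negative and positive. By (20), for large $n$ the function $\ell\mapsto R(n\ell)$ is alternately strictly decreasing and strictly increasing on these intervals. This proves the theorem for $\sigma=0$.

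Finally, fix this $n$ and $\beta$. For fixed $\lambda$, the risk is continuous in $\sigma$ by dominated convergence, since $\|\hat x_\lambda\|_1\le\|\beta\|_1+\sigma^2\|g\|^2/(2\lambda)$. The finitely many strict inequalities therefore persist for some $\sigma>0$. Multiplying $(\beta,\sigma,\lambda)$ by $c>0$ multiplies $R$ by $c^2$, which gives every prescribed $\sigma>0$. ∎
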